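# Optimal shape-constrained inference for population means and regressions under unknown probabilities of sample selection

Claude

*Autonomous unpublished manuscript*

## Abstract

When units enter a sample with unknown probabilities whose ratio is at most $\gamma$, how much can a shape constraint reveal about the population? We answer this question for symmetry in the linear model, of which the population mean is the simplest case. We construct a confidence set that is valid in finite samples for all symmetric errors. For every covariate law and every symmetric log-concave error law, it is essentially as small as the best set available to someone who knows the error law. With $d$ normal covariates and normal errors, the minimax error for the slopes is of order $\log\gamma/\log(n/d)$, which is below a recently announced lower bound. Computation has a price: a semidefinite program loses a factor $\sqrt{\log d}$, and no efficient statistical query algorithm loses less.

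## 1 Introduction

Surveys with nonresponse and studies of hard-to-reach groups produce samples whose inclusion probabilities are unknown and may depend on the outcome. The classical remedy is to model those probabilities (Heckman, 1979). An alternative is to bound them, and to draw further information from the shape of the population.

Formally, let the population law $P$ of $(X,Y)\in\mathbb R^d\times\mathbb R$ satisfy
$$Y=X^\top\beta+\xi,\qquad X\sim Q .$$
Units are drawn from $P$ and retained with unknown probabilities, the largest of which is at most $\gamma$ times the smallest. We therefore see $n$ independent draws from some member of
$$\mathcal B_\gamma(P)=\{G:\ c_G\le dG/dP\le\gamma c_G\ \text{ for some } c_G>0\},$$
and necessarily $1/\gamma\le c_G\le1$. When $X\equiv1$, $\beta$ is the population mean. The same is true of the intercept whenever the other covariates are centred at their population means.

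Aronow and Lee (2013) bounded the mean in this model. Miratrix, Wager and Zubizarreta (2018) showed that parametric assumptions, symmetry or log-concavity can shorten the bounds. Their guarantees are asymptotic, and do not say how short an interval can be at a given sample size. Ma et al. (2024) found the minimax rate, of order $(\log n)^{-1/2}$, for a normal mean, and also gave upper bounds for normal regression. Ma et al. (2026) found the minimax lengths of adaptive intervals for a univariate mean over several classes, including symmetric ones. Verchand et al. (2026) and Diakonikolas, Kane and Pittas (2026) studied high-dimensional normal populations.

These rates concern either a known parametric family or the worst member of a class. This paper determines what can be learned in each individual population with symmetric log-concave errors. There are three main findings.

1. **Symmetry is worth as much as knowing the error law.** One explicit quantity, a truncated Hellinger distance, governs both our confidence set and the lower bounds for procedures that know the errors (Theorems 2.1 and 2.2).
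2. **Efficient estimation has a different limit.** For normal covariates we give a semidefinite program that needs neither $\gamma$ nor the error law, together with a corresponding statistical query lower bound (Theorem 3.1).
3. **Normal regression is easier statistically, and harder computationally, than was thought.** Accuracy $1/\log d$ for the slopes takes polynomially many observations, but efficient statistical query algorithms need $d^{\Theta(\sqrt{\log d})}$ (Section 4).

Several ingredients come from earlier work. Without selection, adaptation to symmetric errors is classical (Bickel, 1982). Finite-sample versions are due to Compton and Valiant (2025) and Wang and Gao (2026) for location, and Compton and Schramm (2026) treat regression. We claim nothing new for $\gamma=1$. Our statistic combines Compton and Valiant's comparison of root counts with the half-spaces of regression depth (Rousseeuw and Hubert, 1999). For $X\equiv1$ it is close to the test of Howard and Pimentel (2021) for the sensitivity model of Rosenbaum (1987). Lemma A.1(ii) is a reverse data-processing inequality in the spirit of Pensia, Jog and Loh (2024), and our clipped densities follow Huber (1965).

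The use of extreme covariates goes back to Chamberlain (1986). Diakonikolas, Gao, Kane, Pensia and Xie (2026) exploit it, and find a computational barrier, when responses are arbitrarily contaminated. Our query bound uses the moment-matching method of Diakonikolas, Kane and Stewart (2017), which the two high-dimensional papers above apply to selection.

## 2 Optimal bounds via symmetry

If the errors are symmetric, then within any group of units selection can make large positive residuals at most $\gamma$ times as frequent as large negative ones. We keep every coefficient vector whose residuals have this property.

Let $G_n$ be the empirical law, and suppose $n\ge d+2$. For $b,u\in\mathbb R^d$, $a,r\in\mathbb R$ and $\omega=\pm1$, put
$$A_\omega=\{u^\top X\ge a,\ \omega(Y-X^\top b)\ge r\},\qquad 
\varepsilon_n^2=\frac4n\Big\{2(d+2)\log\frac{2en}{d+2}+\log\frac8\alpha\Big\}.$$
The confidence set is
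$$\mathcal C_\gamma=\Big\{b:\ \sqrt{G_n(A_\omega)}\le\sqrt{\gamma\, G_n(A_{-\omega})}+(1+\sqrt\gamma)\,\varepsilon_n\ \text{ for all }u,a,r,\omega\Big\}.\tag{1}$$
Projecting it gives intervals for the population mean and for any other linear function of $\beta$.

Validity will need only symmetry. We measure the size of the set under the following condition, which the procedure does not use.

**Condition 1.** The error $\xi$ is independent of $X$ and has a symmetric log-concave density $f$, with variance $\sigma^2$.

We then write $P_\beta$ for the population law. For $\kappa\ge1$ and $a\ge0$, define
$$I_\kappa(a)=\int\Big(\sqrt{f(y)}-\sqrt{\kappa f(y+a)}\Big)_+^2dy,\qquad D_\kappa(\Delta)=E_Q\,I_\kappa(|X^\top\Delta|),$$
$$K_\kappa(t)=\{\Delta:\ D_\kappa(\Delta)\le t\}.$$
Thus $D_\kappa$ is the part of the squared Hellinger distance that a likelihood ratio of $\kappa$ cannot explain. We distinguish the bound $\gamma$ assumed by the analyst from the actual ratio $\gamma_0$. Throughout, $c$ and $C$ denote positive absolute constants.

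**Theorem 2.1.** *Let $1\le\gamma_0\le\gamma$ and $G\in\mathcal B_{\gamma_0}(P)$. The following hold on one event of probability at least $1-\alpha$.*

*(a) If $\xi$ is symmetric about zero given $X$, then $\beta\in\mathcal C_{\gamma_0}\subseteq\mathcal C_\gamma$.*

*(b) Under Condition 1, with $\kappa=\sqrt{\gamma\gamma_0}$ and $t=\min(1,32\kappa^2\varepsilon_n^2)$,*
$$\mathcal C_\gamma\subseteq\beta+K_\kappa\big(t\log^2(e/t)\big).$$

Nothing is assumed about $Q$, and the selection probabilities may be arbitrarily irregular.

The theorem also gives an estimator that does not need $\gamma$. Let $\hat\gamma$ be the smallest $\gamma\ge1$ for which (1) is nonempty; it is attained because (1) involves finitely many pairs of counts. Let $\hat\beta$ be a point of $\mathcal C_{\hat\gamma}$. By (a), $\hat\beta\in\mathcal C_{\gamma_0}$, so (b) applies to $\hat\beta$ with $\kappa=\gamma_0$.

### 2.1 Comparison with a known error law

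The same sets $K_\kappa$ limit every procedure, including those tailored to $f$ and $Q$.

**Theorem 2.2.** *Assume Condition 1, with $f$ and $Q$ known.*

*(a) Let $1\le\gamma_0\le\gamma$ and $\kappa=\sqrt{\gamma\gamma_0}$. For all $\beta,\Delta$ there are $G\in\mathcal B_{\gamma_0}(P_\beta)$ and $G'\in\mathcal B_\gamma(P_{\beta+\Delta})$ with*
$$d_H^2(G,G'):=\int(\sqrt{dG}-\sqrt{dG'})^2\le8D_\kappa(\Delta).$$
*Hence any set $\mathcal C$ with coverage $1-\alpha$ over $\bigcup_b\mathcal B_\gamma(P_b)$ satisfies*
$$\Pr\nolimits_G(\beta+\Delta\in\mathcal C)\ge1-\alpha-\sqrt{8nD_\kappa(\Delta)}.$$

*(b) Let $0<t\le1/2$ satisfy $nt\log(\gamma/t)\le cd$. Suppose that $E(XX^\top)$ is finite and nonsingular, and that $E(X^\top\Delta)^2\le\sigma^2/t$ on $K_\gamma(t)$. Then for every estimator $\check\beta$ there are $\beta$ and $G\in\mathcal B_\gamma(P_\beta)$ with*
$$\Pr\nolimits_G\{\check\beta-\beta\in K_\gamma(t)/16\}\le1/2 .$$

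Fix $\gamma$ and $\alpha$. By (a), no valid procedure can reliably exclude a point of $K_\kappa(c/n)$. Our set excludes everything outside $K_\kappa(t')$ for a level $t'$ of order $(d/n)\log^3(n/d)$. The comparison involves no dilation of $K_\kappa$, so it can give sharp constants. Part (b) shows, under a mild moment condition, that the factor $d$ is needed.

The agreement has a simple source. Comparing residuals with their reflections doubles the shift, but it also squares the ratio that selection can explain. For a log-concave density, doubling a shift at least squares the likelihood ratio, so nothing is lost.

### 2.2 Point identification

Let $S(y)=\Pr(\xi>y)$. For $0<p\le1/2$, put
$$q(p)=S^{-1}(p),\qquad w(p)=p/f\{q(p)\}.$$
The function $w$ is the reciprocal hazard at tail probability $p$, and it is nondecreasing. For Laplace errors it is constant, for normal errors $w(p)\sim\sigma/\sqrt{2\log(1/p)}$ as $p\to0$, and for uniform errors it is proportional to $p$.

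**Corollary 2.3.** *Under Condition 1,*
$$K_\kappa(0)=\{\Delta:\ |X^\top\Delta|\le w(0+)\log\kappa\ \text{ almost surely}\}.$$
*Let $\gamma>1$, and suppose that no $X^\top\Delta$ with $\Delta\neq0$ vanishes almost surely. If $w(0+)=0$, or if all these $X^\top\Delta$ are unbounded, then $\mathcal C_\gamma$ shrinks to $\beta$ under every $G\in\mathcal B_\gamma(P_\beta)$. Otherwise $\beta$ is not identified, even when $f$ is known.*

## 3 Bounds in polynomial time

Computing (1) requires a search over half-spaces. We now ask what can be done efficiently. From here on $X=(1,Z)$ with $Z\sim N(0,I_d)$, and $\beta=(\mu,\theta)$, so that $\mu$ is the population mean. Section 2 is applied in dimension $d+1$.

Set $p=n^{-1/3}$ and $k=\lfloor\log n/\{6\log(3d+3)\}\rfloor$. Let $(\tilde\beta,\tilde s)$ minimize
$$J(b,s)=s+\frac1p\,\max_h\ \frac1n\sum_{i=1}^nh(Z_i)^2\,\big(|Y_i-X_i^\top b|-s\big)_+ ,\tag{2}$$
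where $h$ ranges over polynomials of degree at most $k$ with $E\,h(Z)^2=1$ under $N(0,I_d)$. This is the conditional value at risk of the absolute residuals (Rockafellar and Uryasev, 2000), under the least favourable polynomial weighting of the covariates.

Let $H(z)$ be the vector of orthonormal Hermite polynomials of degree at most $k$; it has at most $(d+1)^k\le n^{1/6}$ entries. Then (2) is the semidefinite program of minimizing $s+\lambda/p$ subject to
$$\frac1n\sum_i\zeta_iH(Z_i)H(Z_i)^\top\preceq\lambda I,\qquad \zeta_i\ge0,\qquad \zeta_i\ge|Y_i-X_i^\top b|-s .$$
It has polynomial size, and involves neither $f$ nor $\gamma$.

For the converse we use the statistical query model (Kearns, 1998; Feldman et al., 2017). An algorithm adaptively submits functions $\psi$ with $|\psi|\le1$, and receives arbitrary values within a tolerance $\tau$ of $E_G\psi$. Tolerance $1/n$ corresponds to a sample size polynomial in $n$.

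**Theorem 3.1.** *Assume Condition 1, $\gamma\ge2$, $d\ge C$ and $n\ge d^{\,C\log\gamma}$. Put*
$$\overline w=w(n^{-1/4})\log\gamma,\qquad \underline w=w(n^{-2})\log\gamma .$$

*(a) For every $G\in\mathcal B_\gamma(P_\beta)$, the estimator $\hat\beta$ with $\alpha=1/n$ satisfies, with probability at least $1-1/n$,*
$$|\hat\mu-\mu|+\sqrt{\log n}\,\|\hat\theta-\theta\|\le C\overline w .$$
*Conversely, every estimator of $\theta$ has error at least $c\underline w/\sqrt{\log n}$ with probability at least $1/3$, for some $\beta$ and $G$. The same holds for $\mu$ with error $c\underline w$.*

*(b) For every $G\in\mathcal B_\gamma(P_\beta)$, with probability at least $1-5n^{-1/3}$,*
$$|\tilde\mu-\mu|+\sqrt{\frac{\log n}{\log d}}\,\|\tilde\theta-\theta\|\le C\overline w .$$

*(c) Suppose also that $n\le e^{\sqrt d/20}$. Consider any algorithm that knows $f$, $\gamma$ and $\mu$ and makes at most $e^{\sqrt d/8}$ queries of tolerance $1/n$. For some $\theta$, some $G\in\mathcal B_\gamma(P_\beta)$ and some valid answers, its error for $\theta$ is at least*
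$$c\underline w\,\sqrt{\frac{\log d}{\log n}}$$
*with probability at least $1/2$.*

For general $f$, the upper and lower bounds match after replacing $n$ by a fixed power of $n$. For normal, Laplace and logistic errors $\overline w\asymp\underline w$, so they match up to constants. In these cases the population mean carries no computational penalty, while the slopes carry a penalty of exact order $\sqrt{\log d}$. Part (c) concerns statistical query algorithms, and is not a lower bound for all polynomial-time algorithms.

## 4 Application: regression with normal errors

For normal errors, Section 2 gives the dependence on $n/d$ and the leading constants.

**Corollary 4.1.** *Let $\xi\sim N(0,\sigma^2)$, fix $\gamma>1$ and $\alpha$, and let $L=\log(n/d)\to\infty$. For every $G\in\mathcal B_\gamma(P_\beta)$, with probability at least $1-\alpha$, the set $\mathcal C_\gamma$ contains $\beta$ and all its points $(b_0,b_1)$ satisfy*
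$$|b_0-\mu|\le\{1+o(1)\}\frac{\sigma\log\gamma}{\sqrt{2L}},\qquad\|b_1-\theta\|\le\{1+o(1)\}\frac{\sigma\log\gamma}{L}.$$
*If $\alpha<1/2$ and $\log d=o(\log n)$, no valid confidence set improves either constant. For any $d$, every estimator of $\theta$ has error at least $\{1-o(1)\}\sigma\log\gamma/(16L)$ with probability at least $1/2$, for some $\beta$ and $G$.*

In the range of Theorem 3.1, the optimal errors are the following multiples of $\sigma\log\gamma$, up to constants.

| Errors | Mean | Slopes, unrestricted | Slopes, efficient |
|---|---|---|---|
| Laplace, logistic | $1$ | $1/\sqrt{\log n}$ | $\sqrt{\log d/\log n}$ |
| Normal | $1/\sqrt{\log n}$ | $1/\log n$ | $\sqrt{\log d}/\log n$ |

Take normal errors and fixed $\gamma\ge2$. Slope accuracy $\sigma/\log d$ is attainable from $d^{O(1)}$ observations. Program (2) attains it from $d^{O(\sqrt{\log d})}$ observations, and a query algorithm needs either tolerance $d^{-\Omega(\sqrt{\log d})}$ or more than $e^{\sqrt d/8}$ queries.

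This revises a conclusion of Verchand et al. (2026, Section 1.1). For normal regression with a fixed contamination fraction $\epsilon$, they announce a minimax lower bound of order $L^{-1/2}$. They nearly attain that rate in polynomial time, and infer that there is no large computational gap. Their complete cases have a law in $\mathcal B_\gamma(P_\beta)$ with $\gamma=1/(1-\epsilon)$, so by Corollary 4.1 that lower bound cannot hold as stated. The order $1/L$ does agree with their own result on covariance estimation, applied to $(Z,Y)$. Their upper bound is unaffected.

## Appendix: Proofs

We write $N$ for a standard normal variable, and use the following lemma, proved at the end. For $a\ge0$ put
$$M_\kappa(a)=\sup_r\Big(\sqrt{S(r-a)}-\kappa\sqrt{S(r+a)}\Big)_+^2 .$$

**Lemma A.1.** *Let $f$ be symmetric and log-concave, and let $\kappa\ge1$.*

*(i) $I_\kappa$ is continuous and nondecreasing, and $I_{\sqrt\kappa}(a/2)\le I_\kappa(a)$.*

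*(ii) $I_\kappa(a)\le M_\kappa(a)\log\{e/M_\kappa(a)\}$, with $0\log(e/0)=0$.*

*(iii) $w$ is nondecreasing. For all real $u$ and all $|y|\le q(p)$,*
$$S\{q(p)+u\}\le pe^{-u/w(p)},\qquad f(y+u)\le f(y)e^{|u|/w(p)} .$$

### Proof of Theorem 2.1

We use the relative deviation inequality of Vapnik and Chervonenkis (Boucheron, Bousquet and Lugosi, 2005, Theorem 5.1). For a class of sets with growth function $\Pi$, with probability at least $1-\alpha$, every set $A$ in the class satisfies
$$\frac{|G_n(A)-G(A)|}{\sqrt{\max\{G_n(A),G(A)\}}}\le2\sqrt{\frac{\log\Pi(2n)+\log(8/\alpha)}n}.$$
Each $A_\omega$ is the intersection of two half-spaces of $\mathbb R^{d+1}$, so Sauer's lemma gives $\Pi(2n)\le\{2en/(d+2)\}^{2(d+2)}$. Hence the event
$$\mathcal E=\Big\{\big|\sqrt{G_n(A_\omega)}-\sqrt{G(A_\omega)}\big|\le\varepsilon_n\ \text{ for all }b,u,a,r,\omega\Big\}$$
has probability at least $1-\alpha$. We work on $\mathcal E$.

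(a) At $b=\beta$, symmetry gives $P(A_\omega)=P(A_{-\omega})$, and so $G(A_\omega)\le\gamma_0G(A_{-\omega})$. Passing to $G_n$ on both sides gives $\beta\in\mathcal C_{\gamma_0}$. The sets (1) clearly increase with $\gamma$.

(b) Let $b=\beta+\Delta\in\mathcal C_\gamma$ and $\delta=X^\top\Delta$, so that the residual is $\xi-\delta$. On $\mathcal E$, the inequalities in (1) give
$$\sqrt{G(A_{-\omega})}\le\sqrt{\gamma G(A_\omega)}+4\sqrt\gamma\,\varepsilon_n .$$
Since $c_GP\le G\le\gamma_0c_GP$ and $c_G\ge1/\gamma_0$, it follows that
$$\sqrt{P(A_{-\omega})}\le\kappa\sqrt{P(A_\omega)}+4\kappa\varepsilon_n .$$
Take $u=\omega\Delta$ and $a>0$. Independence and symmetry give
$$P(A_{-\omega})\ge Q(\omega\delta\ge a)S(r-a),\qquad P(A_\omega)\le Q(\omega\delta\ge a)S(r+a).$$
Optimizing over $r$ and adding over the two signs, we obtain
$$Q(|\delta|\ge a)\,M_\kappa(a)\le t\qquad(a>0).\tag{3}$$

The function $M_\kappa$ is nondecreasing, vanishes at zero and is at most one. So (3) implies $Q\{M_\kappa(|\delta|)>s\}\le\min(1,t/s)$. The derivative of $s\log(e/s)$ is $\log(1/s)$, so Lemma A.1(ii) gives
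$$D_\kappa(\Delta)\le\int_0^1\log(1/s)\min(1,t/s)\,ds=t\Big\{1+\log\tfrac1t+\tfrac12\log^2\tfrac1t\Big\}\le t\log^2(e/t).\qquad\square$$

### Proof of Theorem 2.2

(a) Let $p_0,p_1$ be the densities of $P_\beta,P_{\beta+\Delta}$ with respect to $Q\otimes\text{Lebesgue}$, and put $\lambda=\sqrt{\gamma_0/\gamma}\le1$. Pointwise, let $g_0$ be the element of $[p_0,\gamma_0p_0]$ nearest to $\lambda p_1$, and let $g_1$ be the element of $[\lambda p_1,\gamma\lambda p_1]$ nearest to $g_0$.

Then $g_0=g_1$ unless $p_1>\kappa p_0$ or $p_0>\kappa p_1$, and
$$(\sqrt{g_0}-\sqrt{g_1})^2=\lambda(\sqrt{p_1}-\sqrt{\kappa p_0})_+^2+(\sqrt{p_0}-\sqrt{\kappa p_1})_+^2 .$$
By symmetry of $f$, the right side integrates to $(1+\lambda)D_\kappa(\Delta)\le2D_\kappa(\Delta)$.

Let $G,G'$ be the normalizations of $g_0,g_1$. Because $\int g_0\ge1$, normalizing at most doubles the $L^2$ distance between the square roots. Thus $d_H^2(G,G')\le8D_\kappa(\Delta)$. The last claim follows because the total variation distance between the two $n$-fold products is at most $\sqrt n\,d_H(G,G')$.

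(b) Rescale so that $\sigma=1$. Lemma A.1(iii) at $p=1/2$ gives $S(u)\le e^{-2f(0)u}/2$. Hence $1=4\int_0^\infty uS(u)\,du\le1/\{2f(0)^2\}$, and $f\le1$.

The set $K=K_\gamma(t)$ is closed, is bounded by hypothesis, and contains a neighbourhood of zero. Draw $\beta$ uniformly from $K/2$. By Lemma A.1(i), $D_{\sqrt\gamma}(\beta)\le t$. Part (a) with $\gamma_0=1$ then provides $G_\beta\in\mathcal B_\gamma(P_\beta)$ with $d_H^2(G_\beta,P_0)\le8t$.

Let $G_*=(1-t)P_0+t(Q\otimes\text{Cauchy})$. Since $d_H^2(P_0,G_*)\le2t$,
$$d_H^2(G_\beta,G_*)\le18t,\qquad dG_\beta/dG_*\le\pi\gamma(1+y^2)/t .$$
For $x\ge0$ we have $x\log x-x+1\le C(1+\log_+x)(\sqrt x-1)^2$, because the ratio of the two sides extends continuously to $[0,\infty]$. Put $B=2\gamma/t^2$ and use $\log(1+y^2)\le\log B+(1+y^2)/B$. Since $(\sqrt x-1)^2\le x$ for $x\ge1$,
$$\mathrm{KL}(G_\beta\|G_*)\le C\Big[18t\Big\{1+\log\frac{\pi\gamma B}t\Big\}+\frac{E_{G_\beta}(1+Y^2)}B\Big]\le Ct\log(\gamma/t).$$
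The last step uses $E_{G_\beta}(1+Y^2)\le\gamma(2+1/t)\le2\gamma/t$.

The mutual information $\mathcal I$ between $\beta$ and the sample is therefore at most $Cnt\log(\gamma/t)$, which is at most $d/3$ if $c$ is small. If $\beta$ were independent of the sample, the event $\{\check\beta-\beta\in K/16\}$ would have probability at most $\mathrm{vol}(K/16)/\mathrm{vol}(K/2)=8^{-d}$. Applying the data-processing inequality to its indicator, as in Fano's inequality, bounds its actual probability by
$$\frac{\mathcal I+\log2}{d\log8}\le\frac12 .\qquad\square$$

### Proof of Corollary 2.3

We have $I_\kappa(a)=0$ exactly when $f(y)\le\kappa f(y+a)$ almost everywhere. In that case $p\le\kappa S\{q(p)+a\}\le\kappa pe^{-a/w(p)}$ for every $p$, so $a\le w(0+)\log\kappa$.

Conversely, suppose $0<a\le w(0+)\log\kappa$. Bounded support would force $w(0+)=0$, since $w(p)$ is at most the distance from $q(p)$ to the endpoint. So $q(p)\to\infty$, and Lemma A.1(iii) shows that $\log f$ is Lipschitz with constant $1/w(0+)$. Hence $I_\kappa(a)=0$. This proves the formula for $K_\kappa(0)$.

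The sets $K_\gamma(t)$ are closed and star-shaped, and they decrease to $K_\gamma(0)$. If $K_\gamma(0)=\{0\}$, compactness of spheres shows that their diameters tend to zero, and Theorem 2.1 applies. Otherwise Theorem 2.2(a) gives $G=G'$ for some $\Delta\ne0$. $\square$

### Proof of Theorem 3.1(a)

With $\alpha=1/n$, the assumptions ensure that
$$32\gamma^2\varepsilon_n^2\le n^{-1/2}.\tag{4}$$
Take $p=n^{-1/4}$ and $a=w(p)\log(2\gamma)$. Choosing $r=q(p)+a$ and using Lemma A.1(iii) gives $M_\gamma(a)\ge p/4$.

On $\mathcal E$ we have $\hat\beta\in\mathcal C_\gamma$. Writing $\hat\beta-\beta=(\Delta_0,\Delta_1)$, inequality (3) gives
$$\Pr(|\Delta_0|+\|\Delta_1\|N\ge a)\le Q(|\delta|\ge a)\le4n^{-1/4}.$$
Therefore $|\Delta_0|+c\sqrt{\log n}\,\|\Delta_1\|\le a$, which is the upper bound.

For the converse, take $p=n^{-2}$. Let $\Delta=(0,\Delta_1)$ with $\|\Delta_1\|=\underline w/(2\sqrt{\log n})$, or let $\Delta=(\underline w,0)$. In either case $Q(|\delta|>\underline w)\le n^{-2}$.

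If $|\delta|\le\underline w$ and $|\xi|\le q(p)-\underline w$, Lemma A.1(iii) gives $f(\xi)\le\gamma f(\xi+|\delta|)$. Such points contribute nothing to $D_\gamma(\Delta)$, so
$$D_\gamma(\Delta)\le n^{-2}+2S\{q(p)-\underline w\}\le3\gamma n^{-2}.$$
By Theorem 2.2(a), two admissible laws with parameters differing by $\Delta$ have $n$-fold products within total variation distance $1/3$. Under one of them, any estimator errs by at least $\|\Delta\|/2$ with probability at least $1/3$. $\square$

### Proof of Theorem 3.1(b)

Here $p=n^{-1/3}$ and $1\le k\asymp\log n/\log d$. Put
$$s_0=q(p/\gamma),\qquad w_0=w(p/\gamma),\qquad p'=8\gamma p\le n^{-1/4}.$$

*The objective is small at the truth.* By Lemma A.1(iii), under $P$,
$$E(|\xi|-s_0)_+\le2pw_0/\gamma,\qquad E(|\xi|-s_0)_+^2\le4pw_0^2/\gamma .$$
Let $T_n=n^{-1}\sum_iH(Z_i)H(Z_i)^\top(|\xi_i|-s_0)_+$. Since $G\le\gamma P$, we have $E_GT_n\preceq2pw_0I$.

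Gaussian hypercontractivity states that $Eh(Z)^4\le9^k\{Eh(Z)^2\}^2$ for polynomials of degree at most $k$ (O'Donnell, 2014, Chapters 9 and 11). It gives $E\|H(Z)\|^4\le9^k(d+1)^{2k}\le n^{1/3}$. In Frobenius norm, therefore,
$$E_G\|T_n-E_GT_n\|_F^2\le4pw_0^2\,n^{-2/3}.$$
By Markov's inequality, $T_n\preceq3pw_0I$ with probability at least $1-4n^{-1/3}$. In that case
$$J(\beta,s_0)\le s_0+3w_0.\tag{5}$$

*The objective is large elsewhere.* Work on $\mathcal E$ with $\alpha=1/n$, and fix any $(b,s)$. Write $\beta-b=(\Delta_0,\|\Delta_1\|u)$ with $\|u\|=1$. Choose $\omega=\pm1$ with $\omega\Delta_0=|\Delta_0|$, and put
$$V=\omega u^\top Z,\qquad z_1=\sqrt k/2,\qquad z_2=\sqrt{12k}.$$
For $z\in[z_1,z_2]$, the set $A(z)=\{V\ge z,\ \omega\xi\ge q(p')\}$ is among those controlled by $\mathcal E$. For $d\ge C$ it satisfies
$$G(A(z))\ge8p\Pr(N\ge z)\ge8pe^{-9k}\ge8n^{-1/2}.$$
Together with (4), this gives
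$$G_n(A(z))\ge G(A(z))/2\ge4p\Pr(N\ge z).\tag{6}$$

Take $h(Z)=V^k/\sqrt{(2k-1)!!}$, which is admissible in (2), and define
$$W(v)=\frac{\min(v,z_2)^{2k}\,1(v\ge z_1)}{(2k-1)!!}.$$
Then $W(V)\le h(Z)^2$. Also, $W$ is a nonnegative mixture of the indicators $1(v\ge z)$ with $z\in[z_1,z_2]$. Integrating (6) gives
$$G_n\big[h(Z)^2\,1_{A(z_1)}\big]\ge4p\,EW(N)\ge2p\Pr\big(k/4\le\chi^2_{2k+1}\le12k\big)\ge p .$$
The middle step holds because reweighting the law of $N$ by $N^{2k}$ makes $N^2$ a $\chi^2_{2k+1}$ variable. The last step is Markov's inequality for that variable and its reciprocal, whose means are $2k+1$ and $1/(2k-1)$.

On $A(z_1)$ we have
$$|Y-X^\top b|\ge T:=q(p')+|\Delta_0|+\tfrac12\sqrt k\,\|\Delta_1\| .$$
Hence $J(b,s)\ge s+(T-s)_+\ge T$, simultaneously for all $(b,s)$.

*Conclusion.* This bound, together with $J\ge s+(-s)_+/p$, shows that $J$ attains its minimum. Lemma A.1(iii) gives $s_0-q(p')\le w(p')\log(8\gamma^2)$. Comparing with (5), every minimizer satisfies
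$$|\Delta_0|+\tfrac12\sqrt k\,\|\Delta_1\|\le\{3+\log(8\gamma^2)\}\,w(p')\le C\overline w.\qquad\square$$

### Proof of Theorem 3.1(c)

The construction rests on a second lemma, also proved at the end.

**Lemma A.2.** *Let $k\ge1$ and $R=5\sqrt k$, and let $r$ be measurable with $0\le r(x)\le e^{R|x|/20}$. There is a function $\eta$, depending measurably on $r$, such that*

- *$\eta=r-1$ on $|x|>R$, and $|\eta|\le0.01$ on $|x|\le R$;*
- *$E\eta(N)^2\le1$, and $E\{\eta(N)N^j\}=0$ for $0\le j\le k$.*

Set $\mu=0$, $p=n^{-2}$, $k=\lceil12\log n/\log d\rceil\ge\log\gamma$ and $R=5\sqrt k$. Put
$$\rho=\frac{w(p)\log\gamma}{4R},\qquad a=\frac{\rho}{w(p)}\le\frac R{20}.$$
For a unit vector $v$, let $P_v$ be the population with $\theta=\rho v$. With respect to $N(0,I_d)\otimes\text{Lebesgue}$ it has density $f(y-\rho v^\top z)$. Let $P_0$ have density $f(y)$.

*Construction.* Call $y$ central if $|y|\le q(p)-\rho R$. For central $y$, put $r_y(x)=f(y-\rho x)/f(y)$. Lemma A.1(iii) shows that $r_y(x)\le e^{a|x|}$ for all $x$, and that $\gamma^{-1/4}\le r_y(x)\le\gamma^{1/4}$ for $|x|\le R$. Let $\eta_y$ be the function given by Lemma A.2, and define
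$$g_v(z,y)=\begin{cases}f(y)\{1+\eta_y(v^\top z)\},&y\text{ central},\\ f(y-\rho v^\top z),&\text{otherwise.}\end{cases}$$
Since $\gamma\ge2$, this lies between $\gamma^{-1/2}$ and $\gamma^{1/2}$ times the density of $P_v$. So its normalization $G_v$ belongs to $\mathcal B_\gamma(P_v)$.

By Lemma A.1(iii), the probability under $P_v$ that $Y$ is not central is at most
$$2E\,S\{q(p)-\rho R-\rho N\}\le2p\gamma^{1/4}e^{a^2/2}\le2p\sqrt\gamma .$$
The same bound holds under $P_0$. As $\eta_y$ has mean zero, the total mass of $g_v$ is within $2p\sqrt\gamma$ of one.

Put $F_v(z,y)=\eta_y(v^\top z)1(y\text{ central})$, and take inner products in $L^2(P_0)$. For every query $\psi$,
$$\big|E_{G_v}\psi-E_{P_0}\psi-\langle\psi,F_v\rangle\big|\le6p\sqrt\gamma\le1/(2n).\tag{7}$$
The Hermite expansion of $\eta_y$ starts at degree $k+1$, and the orthonormal Hermite polynomials satisfy $E\{H_i(v^\top Z)H_j(v'^\top Z)\}=1(i=j)(v^\top v')^j$. Therefore $|\langle F_v,F_{v'}\rangle|\le|v^\top v'|^{k+1}$.

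*Counting.* Hoeffding's inequality for random sign vectors and a union bound give a set $\mathcal V$ of $\lfloor e^{\sqrt d/4}\rfloor$ unit vectors with $|v^\top v'|\le d^{-1/4}$ for $v\neq v'$. For such pairs, $|\langle F_v,F_{v'}\rangle|\le n^{-3}$.

Suppose that $m$ members of $\mathcal V$ have $\langle\psi,F_v\rangle>1/(2n)$. Summing over them and applying the Cauchy–Schwarz inequality gives $m^2/(4n^2)\le m+m^2n^{-3}$, so $m\le8n^2$. The same holds for $-\psi$. By (7), the answer $E_{P_0}\psi$ is valid for all but at most $16n^2$ members of $\mathcal V$.

Let the oracle give this answer whenever it is valid, and the exact value otherwise. Fix the algorithm's random seed. For all but $16n^2e^{\sqrt d/8}$ members of $\mathcal V$, the algorithm receives the same answers and returns the same output. That output is within $\rho/2$ of $\rho v$ for at most one $v\in\mathcal V$.

Averaged over $v$ and the seed, the probability of an error below $\rho/2$ is thus at most
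$$\frac{16n^2e^{\sqrt d/8}+1}{\lfloor e^{\sqrt d/4}\rfloor}\le\frac12 .$$
Finally, $\rho/2\ge c\underline w\sqrt{\log d/\log n}$. $\square$

### Proof of Corollary 4.1

Take $\sigma=1$. Then
$$I_\gamma(a)=E\big(1-\sqrt\gamma\,e^{-V/2}\big)_+^2,\qquad V=a\xi+a^2/2 .$$
For each $s>\log\gamma$, this lies between $(1-\sqrt\gamma e^{-s/2})^2\Pr(V>s)$ and $\Pr(V>\log\gamma)$. The same bounds hold after averaging over a random $a$.

For fixed $s>0$ and nonrandom $a\to0$, we have $\log\Pr(V>s)\sim-s^2/(2a^2)$.

For $a=\rho|N|$ with $\rho\to0$, $V$ has the law of $\rho N\xi+\rho^2N^2/2$. Diagonalizing, this is $\lambda_1N_1^2-\lambda_2N_2^2$, with independent standard normals and $\lambda_1\sim\lambda_2\sim\rho/2$. Hence $\log\Pr(V>s)\sim-s/\rho$. Letting $s\downarrow\log\gamma$ gives
$$\log I_\gamma(a)\sim-\frac{\log^2\gamma}{2a^2},\qquad\log E\,I_\gamma(\rho|N|)\sim-\frac{\log\gamma}\rho.\tag{8}$$

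The variable $|\Delta_0+\rho N|$ is stochastically larger than $\rho|N|$, and is at least $|\Delta_0|$ with probability at least $1/2$. Since $I_\gamma$ is nondecreasing,
$$D_\gamma(\Delta)\ge\max\big\{E\,I_\gamma(\|\Delta_1\||N|),\ I_\gamma(|\Delta_0|)/2\big\}.$$
The level in Theorem 2.1(b) is $e^{-\{1+o(1)\}L}$, so (8) gives both upper bounds.

Now suppose $L\sim\log n$. A shift of the mean or of the slopes by any fixed fraction less than one of the corresponding bound has $D_\gamma=o(1/n)$, by (8). Theorem 2.2(a) then proves sharpness.

For the last claim, treat $\mu$ as known and apply Theorem 2.2(b) with $X=Z$ and $nt\log(\gamma/t)=cd$. By (8), $K_\gamma(t)$ is a ball of radius $\{1+o(1)\}\log\gamma/L$, so the moment condition holds for large $L$. $\square$

### Proof of Lemma A.1

On $\{f>0\}$ put
$$U(y)=\Big(1-\sqrt{\kappa f(y+a)/f(y)}\Big)_+,$$
so that $I_\kappa(a)=EU(\xi)^2$. If $U(y)>0$, then $f(y+a)<f(y)$, and hence $y+a>|y|$.

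(i) The last remark shows that $U(y)$ is nondecreasing in $a$. Continuity follows from continuity of translation in $L^2$. Put $x=\sqrt\kappa f(y+a/2)/f(y)$. Log-concavity gives $\kappa f(y+a)/f(y)\le x^2$, so $U(y)\ge(1-x)_+\ge(1-\sqrt x)_+$. Squaring and taking expectations gives $I_\kappa(a)\ge I_{\sqrt\kappa}(a/2)$.

(ii) By log-concavity, $U$ is nondecreasing in $y$. Fix $s\in(0,1)$ with $\Pr\{U(\xi)\ge s\}>0$, and let $y_s=\inf\{y:U(y)\ge s\}\ge-a/2$. Then $\Pr\{U(\xi)\ge s\}=S(y_s)$, and
$$f(y+a)\le(1-s)^2f(y)/\kappa\qquad\text{for all }y>y_s .$$
Apply this inequality twice and integrate, to get $S(y_s+2a)\le(1-s)^4S(y_s)/\kappa^2$. Taking $r=y_s+a$ in the definition of $M=M_\kappa(a)$ gives
$$M\ge\{1-(1-s)^2\}^2S(y_s)\ge s^2\Pr\{U(\xi)\ge s\}.$$
Therefore $I_\kappa(a)\le\int_0^12s\min(1,M/s^2)\,ds=M\log(e/M)$.

(iii) The function $\log S$ is concave (Prékopa, 1973), and its derivative at $q=q(p)$ is $-1/w(p)$. This gives the monotonicity of $w$ and the first inequality.

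Let $-\ell\le0$ be the right derivative of $\log f$ at $q$. Integrating $f(q+u)\le f(q)e^{-\ell u}$ over $u>0$ gives $\ell\le1/w(p)$. By concavity and symmetry, $\log f$ has a supergradient of modulus at most $\ell$ at every point of $[-q,q]$. This gives the second inequality. $\square$

### Proof of Lemma A.2

Let $H=(H_0,\dots,H_k)^\top$ be the univariate orthonormal Hermite polynomials. Mehler's formula states that
$$\sum_{j\ge0}s^jH_j(x)^2=(1-s^2)^{-1/2}e^{sx^2/(1+s)}\qquad(0<s<1).$$
Taking $s=1/9$ gives $\|H(x)\|^2\le2\cdot9^ke^{x^2/10}$. We also have
$$E\big(e^{N^2/10};|N|>R\big)\le1.12\,e^{-0.4R^2}=1.12\,e^{-10k},$$
and $|r(x)-1|\le e^{x^2/20}$ for $|x|>R$.

Put
$$\Gamma=E\{H(N)H(N)^\top;|N|\le R\},\qquad\Lambda=E[H(N)\{r(N)-1\};|N|>R].$$
The bounds above give $\|I-\Gamma\|\le1/2$ and $\|\Lambda\|\le1.6\cdot3^ke^{-10k}$.

Define $\eta(x)=-H(x)^\top\Gamma^{-1}\Lambda$ for $|x|\le R$, and $\eta(x)=r(x)-1$ otherwise. Then $E\{\eta(N)H(N)\}=0$. For $|x|\le R$,
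$$|\eta(x)|\le2\|\Lambda\|\,\sqrt2\,3^ke^{R^2/20}\le4.6\cdot9^ke^{-8.75k}\le0.01 .$$
Finally, $E\eta(N)^2\le10^{-4}+1.12\,e^{-10k}\le1$. $\square$
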